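# Hubbard physics beyond mean field with Rydberg atoms: a convergent simulation at any filling with one global laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an analog Rydberg processor can simulate the two-dimensional Hubbard model at any filling and to any accuracy, without the mean-field decoupling of existing slave-spin protocols. Each site is represented by a small triangle of identical, static atoms, and the only control is the amplitude of one global laser. Keeping the full van der Waals interaction, we prove that the error on a local observable after an evolution of duration $T$ is $O(\rho^2T^3)$, where $\rho$ is the ratio of the triangle size to the lattice spacing. This bound is independent of the lattice size, and the effective hopping is a fixed fraction of the interaction between neighboring triangles. We also treat state preparation, adiabatic ramps, several orbitals and local noise. The same hardware runs arbitrary circuits on $n$ qubits with $n+O(\sqrt n)$ atoms. The results are analytic and asymptotic.

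---

The doped two-dimensional Hubbard model, its multiorbital relatives and its real-time dynamics remain hard for classical methods [1]. Ultracold fermions realize the model directly [2], and gate-based processors reach it through fermion-to-qubit mappings [3]. *Analog Rydberg processors* offer hundreds of atoms in freely chosen geometries [4], but their Hamiltonian is an Ising model with a uniform drive and interactions that cannot be switched off.

Michel *et al.* [5] proposed to bridge this gap with a slave-spin representation [6]. A mean-field decoupling splits the Hubbard model into free fermions, treated classically, and an Ising model, treated by the atoms. The protocol has since been run on 36 atoms [7], and a spin-1 variant of the theory has been applied to ordered phases [8]. The protocols of Refs. [5,7] treat one half-filled orbital, and the decoupling leaves an error that better hardware cannot reduce. Ref. [5] leaves doping, several orbitals and the removal of the decoupling open. In one dimension, a domain-wall encoding reaches the XXZ chain, and hence spinless fermions, without decoupling [9].

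Other work asks what global control can achieve in principle. With two atomic species and an ideal blockade, $O(n^2)$ atoms run any circuit on $n$ qubits [10], and translation-invariant spin dynamics can be engineered with constant overhead [11]. Lie-algebraic criteria give universality without resource bounds [12]. Other architectures use moving atoms [13], or switchable couplings and one locally controlled site [14]. For a single global drive with fixed, finite couplings, the best bound we know is Werner's [15]. For $n_g$ gates and error $\varepsilon$, it uses $O(n^2)$ spins and a time $O(n_g^{8+2\nu}n^{30+8\nu}\varepsilon^{-7-2\nu})$ for any $\nu>0$. It also assumes programmable local fields and couplings restricted to a chosen graph.

In this Letter, we remove the three restrictions of Ref. [5] while keeping its processor Hamiltonian, including all $1/r^6$ tails. We use three atoms per site, one species, no local fields and no motion. The main new tool is an addressing lemma: clusters of $K$ slightly different sizes can be made to perform $K$ arbitrary unitaries, exactly and simultaneously, by one global pulse of length $O(K^2)$. Frequency addressing goes back to Lloyd [16], and simultaneous controllability is known for spin ensembles [17] and for superatoms with different atom numbers [11]. Our lemma controls the whole Hilbert space of each cluster and bounds the time. We combine it with three known techniques: the Verstraete–Cirac encoding [18], Hadamard refocusing [19], and light-cone stability estimates [20].

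*An exact slave-spin mapping.* We take an open $L\times L$ square lattice with $N=L^2$ sites, set $\hbar=1$, and consider

$$
H(s)=-t(s)\sum_{\langle ab\rangle,\sigma}\big(d^\dagger_{a\sigma}d_{b\sigma}+\text{h.c.}\big)+\sum_a h_a(s),\qquad
h_a=U n_{a\uparrow}n_{a\downarrow}+\sum_\sigma v_{a\sigma}n_{a\sigma}. \tag{1}
$$

The model time $s$ is measured in units where $|t|\le1$. The coefficients $t$, $U$ and $v_{a\sigma}$ are bounded Lipschitz functions of $s$, and only a bounded number of distinct functions $v_{a\sigma}$ occur. The filling is arbitrary. Throughout, $C$ denotes constants that may depend on these bounds, but not on the lattice size, the evolution time or the accuracy.

Each site receives a *cell* of three qubits. Two store the occupations. They carry annihilation operators $f_{a\sigma}$ that anticommute within a cell and commute between cells, and a parity $P_a=(-1)^{n_{a\uparrow}+n_{a\downarrow}}$. The third qubit is a slave spin with Pauli operators $S_a^{x,y,z}$. In this notation the encoding of Ref. [18] reads

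$$
H_{\rm s}=-t\sum_{a,\sigma}\Big[S^z_a\,f^\dagger_{a\sigma}P_a\,f_{a+\hat x,\sigma}
+iS^y_aS^x_{a+\hat y}\,P_af^\dagger_{a\sigma}\,P_{a+\hat y}f_{a+\hat y,\sigma}+\text{h.c.}\Big]+\sum_a h_a . \tag{2}
$$

The slave spins supply the exchange signs. There is an isometry $J$ from the Fock space into the qubits with $H_{\rm s}J=JH$ at every filling (Supplemental Material, Sec. I). No self-consistent loop is needed. The difficulty is that $H_{\rm s}$ is not an Ising model.

*Quantum algorithm for the slave-spin Hamiltonian.* The processor is that of Ref. [5] at zero detuning:

$$
H_{\rm Ryd}(\tau)=\sum_{i<j}\frac{C_6}{|\mathbf r_i-\mathbf r_j|^6}\,\hat n_i\hat n_j+\frac{\Omega(\tau)}2\sum_iX_i . \tag{3}
$$

Here $\tau$ is the laboratory time, $\hat n_i=(1-Z_i)/2$ projects on the Rydberg state, and $X_i,Y_i,Z_i$ are Pauli operators. The amplitude $\Omega$ is real and piecewise smooth. A change of its sign is a $\pi$ jump of the laser phase.

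Each cell is a triangle of size about $\ell$, and the cells form a square lattice of spacing $D$. We define

$$
W=C_6/\ell^6,\qquad V=C_6/D^6,\qquad \rho=\ell/D .
$$

We choose the three pair energies in a triangle to be $(4,5,6)\lambda W$. Its transition frequencies are then $0$ and $(4,5,6,9,10,11)\lambda W$. Different cells receive slightly different factors $\lambda\in[1,1.05]$, which we call *colors*.

The protocol has three levels. First, the tones of $\Omega(\tau)$ apply any chosen three-qubit unitary to each color. Second, sequences of these pulses cancel the interactions between cells, except on selected bonds and between distant repetitions of the color pattern. Third, the surviving couplings are rotated into the hopping terms of Eq. (2), one after another. Secs. II and III prove the following.

**Theorem 1.** *Let $\rho\le1/4$ and $T\ge1$, and choose a Fock state. There is a planar arrangement of $3N$ atoms for which waveforms with $|\Omega|\le W$ achieve both tasks below.*

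*(a) Evolution. Let the array start in $J|\psi\rangle$ for any fermionic state $\psi$, and let $\psi(T)$ be its exact evolution under Eq. (1). After a time at most $(32+C\rho^2)T/V$, every operator $O$ supported on $m$ cells satisfies*

$$
\big|\langle O\rangle_{\rm array}-\langle\psi(T)|J^\dagger OJ|\psi(T)\rangle\big|\le C\rho^2\,T\,\min(N,\,mT^2)\,\|O\| . \tag{4}
$$

*The waveform does not depend on $L$ or $\psi$.*

*(b) Preparation. Starting with all atoms in the ground state $|g\rangle$, the encoded Fock state is reached in time $CL/V$, with error at most $C\rho^2L^3$ in trace norm.*

The effective hopping thus tends to $V/32$. The final fluorescence image gives a spin-resolved snapshot of the electrons, and each Pauli string in a hopping or pairing correlator is measured with one further pulse. For $M$ orbitals, the theorem holds with $2M+1$ atoms per site and different constants. Grouping $b\times b$ sites in one cell lowers the single-orbital count to $2+b^{-2}$ atoms per site. This approaches the two atoms per site that any isometric encoding of the Fock space requires.

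Giving every cell its own color yields a general-purpose processor.

**Theorem 2.** *For $\rho\le1/4$, one planar arrangement of $3N$ atoms runs every circuit on $3N$ qubits made of $G$ layers of gates on neighboring cells. The error in operator norm is at most $CGN^4\rho^6$, up to a global phase. The duration is at most $CG(1+N^3\rho^6)/V$, with $|\Omega|\le W$.*

After routing by swaps, $n_g$ gates on $n$ qubits need $G=O(n_g\sqrt n)$ layers. Error $\varepsilon$ is therefore reached with $n+O(\sqrt n)$ atoms in time $O(n_g^2n^5/\varepsilon)$, measured in units of the shortest time scale $1/W$. This improves the atom number and all three exponents of Ref. [15], without local fields and with the physical interaction. Ref. [15] does accommodate nonnegative, slew-limited drives, which we do not consider.

*Results at equilibrium.* Theorem 1 lets the array anneal the Hubbard model itself. Consider a path of Hamiltonians (1) whose coefficients have bounded first and second derivatives. Fix the particle number, and start at $t=0$ with potentials that select a Fock state. Suppose that the ground state in this sector stays nondegenerate, with gap at least $\Delta\le1$.

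For a ramp of duration $T$, the adiabatic theorem [21] bounds the error by

$$
\frac CT\max\left(\frac{\|H'\|+\|H''\|}{\Delta^2}+\frac{\|H'\|^2}{\Delta^3}\right),
$$

where primes are derivatives along the path. Since $\|H'\|,\|H''\|\le CN$, the final state of the array is within trace distance

$$
C\left[\frac{N^2}{T\Delta^3}+\rho^2N(T+L)\right] \tag{5}
$$

of the encoded ground state. This is $O(\varepsilon)$ for $T=N^2/(\varepsilon\Delta^3)$ and $\rho^2=\varepsilon^2\Delta^3/N^3$. As in any annealing method, the gap is an assumption. We claim no lower bound on it for the doped model.

*Results out of equilibrium.* No gap is needed for dynamics. Consider a quench from a Fock state, such as a Néel state with holes. By the Lieb–Robinson bound [22], a fixed local observable of the infinite lattice is determined to accuracy $\varepsilon$ by a patch of side $L=O(T+\log\varepsilon^{-1})$. Theorem 1 reproduces it with $3L^2$ atoms, a total time $O(L/V)$ and $D/\ell=O(L^{3/2}\varepsilon^{-1/2})$, preparation included.

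The quench of Refs. [5,7] starts from a Fermi sea. Any Slater determinant of given spin populations is obtained from a Fock state by $O(N)$ layers of Givens rotations between neighboring sites [23]. These are two-cell gates in our encoding, so Theorem 2 covers this quench at any doping. In the decoupled theory, the pseudo-fermions carry the electron spin and do not evolve during the quench [5], so magnetic correlations keep their $U=0$ values. Here they converge to the exact ones.

The scheme is also stable against imperfections. Local noise of strength $\gamma$, coherent or Markovian, replaces $\rho^2$ by $\rho^2+\gamma/V$ in the error bounds of Theorem 1 (Sec. III D). Choosing $\rho^8=\gamma/W$ gives a local evolution error

$$
C\,m\,T^3\,(\gamma/W)^{1/4}\,\|O\| . \tag{6}
$$

It is independent of $N$ and vanishes as the hardware improves.

In conclusion, a static, globally driven Rydberg array can simulate doped and multiorbital Hubbard models with a controlled error and a constant number of atoms per site. The price is a long pulse sequence and a large separation $W/V=\rho^{-6}$. We have not evaluated the constants or simulated the protocol. We do not expect the bounds to be useful at present coherence times and positioning accuracies, where the mean-field protocol remains much cheaper. Shorter pulses that tolerate position errors are the natural next step, and their design involves only eight-dimensional systems.

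---

# Supplemental material

## I. The exact slave-spin mapping

### A. Main equations

We recall the construction of Ref. [18]. Add to each site an auxiliary fermion with Majorana operators $\alpha_a,\beta_a$. Order the sites row by row, and order the modes of a site as $\uparrow$, $\downarrow$, auxiliary. The Jordan–Wigner transformation gives

$$
d_{a\sigma}=\Lambda_af_{a\sigma},\qquad \alpha_a=\Lambda_aP_aS^x_a,\qquad \beta_a=\Lambda_aP_aS^y_a,\qquad \Lambda_a=\prod_{b<a}P_bS^z_b .
$$

For each vertical bond, set $B_a=-i\beta_a\alpha_{a+\hat y}$. These Hermitian operators square to one and commute with each other and with all $d_{b\sigma}$. Define

$$
|\Phi\rangle=\prod_a\frac{1+B_a}{\sqrt2}\,|g\cdots g\rangle,\qquad
J\,d^\dagger\cdots d^\dagger|{\rm vac}\rangle=d^\dagger\cdots d^\dagger|\Phi\rangle .
$$

Distinct products of the $B_a$ flip distinct sets of slave spins, so $|\Phi\rangle$ is normalized. It is annihilated by all $d_{a\sigma}$. Hence $J$ is an isometry, and $B_aJ=J$.

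We may therefore multiply each vertical hopping term by $B_a$. The strings then cancel:

$$
\begin{aligned}
d^\dagger_{a\sigma}d_{b\sigma}&=S^z_a\,f^\dagger_{a\sigma}P_a\,f_{b\sigma}, && b=a+\hat x,\\
B_a\,d^\dagger_{a\sigma}d_{b\sigma}&=i(\beta_ad^\dagger_{a\sigma})(\alpha_bd_{b\sigma})=iS^y_aS^x_b\,P_af^\dagger_{a\sigma}\,P_bf_{b\sigma}, && b=a+\hat y .
\end{aligned} \tag{S1}
$$

This proves $H_{\rm s}J=JH$.

The same calculation applies to any product of two odd operators on neighboring sites. An even Majorana monomial is a product of on-site and nearest-neighbor bilinears. It is therefore represented by a Pauli string within the smallest rectangle that contains its sites, so local observables stay local.

The bonds split into four *dimer patterns* of disjoint bonds: horizontal or vertical, starting at an even or odd coordinate. Each term $d^\dagger_{a\sigma}d_{b\sigma}+\text{h.c.}$ is a sum of two Majorana bilinears with coefficients $\pm\frac12$. With two spins and four patterns, we obtain

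$$
H_{\rm s}=H_0+\sum_{r=1}^{16}H_r,\qquad H_0=\sum_ah_a,\qquad H_r=\pm\frac t2\sum_{(a,b)\in\mathcal D_r}\Pi_{r,a}\Pi'_{r,b}. \tag{S2}
$$

Here $\mathcal D_r$ is a dimer pattern, and $\Pi_r,\Pi'_r$ are nonidentity Pauli strings on one cell.

### B. Preparing a state that fulfills the constraint

We need a circuit for $|\Phi\rangle$ that requires little addressing. Call a layer *uniform* if it applies the same two-cell gate to every bond of a dimer pattern. We use $O(L)$ uniform layers, together with single-cell gates that only distinguish boundary cells from bulk cells. The parity ladders below are in the spirit of Ref. [24], and the moving control bit is a standard device of global control [16].

Number the sites $j=1,\dots,N$ in Jordan–Wigner order. When the occupation qubits are empty,

$$
B_j=S^x_jS^z_{j+1}\cdots S^z_{j+L-1}S^x_{j+L}.
$$

Expand $\prod_j(1+B_j)$ over bits $e_j$, with $e=0$ in the last row, and apply the factors in order of increasing $j$. The string of $B_j$ meets a spin flipped by an earlier $B_{j'}$ exactly when $0<j-j'<L$. With bits added modulo 2, and set to zero outside the lattice,

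$$
|\Phi\rangle\propto\sum_e(-1)^{q(e)}\bigotimes_a|e_a+e_{a-\hat y}\rangle,\qquad q(e)=\sum_{0<j-j'<L}e_{j'}e_j .
$$

Introduce the row sums $u_{x,y}=\sum_{x'\le x}e_{x',y}$. Each pair in $q$ consists of a site $(x,y)$ and a site strictly to its left, in row $y$ or $y+1$. Thus

$$
q=\sum_{x\ge2,\,y}e_{x,y}\,(u_{x-1,y}+u_{x-1,y+1})
=\sum_{\text{bonds }(a,a+\hat x)}(u_a+u_{a+\hat x})(u_a+u_{a+\hat y}). \tag{S3}
$$

The sign is local in $u$, which gives the following circuit.

1. Apply Hadamard gates to the slave spins outside the last row. They now hold a uniform superposition of all $u$.
2. Copy $u_{a+\hat y}$ into the empty $\uparrow$ qubit of cell $a$. Apply the sign (S3) bond by bond, and undo the copy. This takes six uniform layers.
3. For $x=L,\dots,2$ in turn, add the slave bit at $x-1$ to that at $x$, in all rows at once. This maps $u$ to $e$.
4. Do the same along the columns. This maps $e_a$ to $e_a+e_{a-\hat y}$.

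To make step 3 uniform, first set the $\uparrow$ qubits of the last column to 1. Use the two-cell gate that adds the left slave bit to the right one if the right $\uparrow$ qubit is 1, and then swaps the two $\uparrow$ qubits. Apply it to the two horizontal patterns alternately, starting with the one that contains the bond $(L-1,L)$. The control bit moves one column to the left in each layer and triggers exactly the required addition. After $L-1$ layers it is in the first column, where we reset it. Step 4 is treated in the same way.

Finally, a product of creation operators is a Pauli string up to a phase. Any encoded Fock state is therefore obtained from $|\Phi\rangle$ by applying one Pauli string to each cell.

### C. Several orbitals and larger cells

With $M$ orbitals, a cell contains $2M$ occupation qubits and one slave spin, so it has $k=2M+1$ atoms. Equation (S1) and the preparation are unchanged. Any parity-preserving on-site interaction belongs to $H_0$. Any translation-invariant, parity-preserving nearest-neighbor term expands into a bounded number of terms of the form $H_r$, plus on-site terms.

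A block of $b\times b$ single-orbital sites is the special case $M=b^2$. We give all remaining proofs for any fixed $k\ge3$, with constants that may depend on $k$.

## II. Addressing the cells with a global pulse

### A. Choice of the geometry

Fix distinct points $\xi_1=0,\xi_2,\dots,\xi_k$ in the unit disk. Set $w_{ij}=|\xi_i-\xi_j|^{-6}$ and $\mathcal E=\sum_{i<j}w_{ij}\hat n_i\hat n_j$. Exciting atom $i$ when a set $I$ of other atoms is excited raises $\mathcal E$ by

$$
\omega(i,I)=\sum_{j\in I}w_{ij}.
$$

We call these numbers *lines*. We require the lines with $I\ne\emptyset$ to be distinct, apart from the identity $w_{ij}=w_{ji}$.

This holds for almost every choice of points. Two lines built from different sets of pairs are different real-analytic functions of the positions, because one of them diverges when a pair absent from the other is brought together. They therefore agree only on a set of measure zero.

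Choose $c_0>0$ such that the intervals $[\omega,(1+c_0)\omega]$ of distinct lines are disjoint. For $k=3$, the triangle with sides $4^{-1/6},5^{-1/6},6^{-1/6}$ and $c_0=1/20$ meets both requirements.

A cell $a$ of color $\kappa\in\{1,\dots,K\}$ has its atoms at

$$
\mathbf r_{a,i}=Da+\ell\lambda_\kappa^{-1/6}\xi_i,\qquad \lambda_\kappa=1+c_0\kappa/K .
$$

Its internal interaction is $\lambda_\kappa W\mathcal E$. Atoms number 1 of neighboring cells interact with strength exactly $V$. Since $\rho\le1/4$, any two atoms in cells $a\neq b$ interact with strength at most $64V|a-b|^{-6}$.

### B. The addressing lemma

**Lemma 1.** *For any $K$ and any $k$-qubit unitaries $\Gamma_1,\dots,\Gamma_K$, there is a real waveform with $|\Omega|\le W$ and duration $\tau_p=CK^2/W$ under which, for every $\kappa$, an isolated cell of color $\kappa$ evolves exactly by $\Gamma_\kappa$, up to a phase.*

The proof has four steps.

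**1. The resonant couplings generate all unitaries.** Write $\sum_iX_i=\sum_\omega(A_\omega+A_\omega^\dagger)$, where $A_\omega$ adds one excitation and $[\mathcal E,A_\omega]=\omega A_\omega$. Labeling basis states by their excited atoms,

$$
A_0=\sum_i|i\rangle\langle\emptyset|,\qquad
A_{w_{ij}}=|ij\rangle\big(\langle i|+\langle j|\big),\qquad
A_{\omega(i,I)}=|I\cup i\rangle\langle I|\quad(|I|\ge2).
$$

Let $M_\omega(z)=zA_\omega+\bar zA_\omega^\dagger$, with $z$ complex for $\omega>0$ and real for $\omega=0$. We claim that the operators $iM_\omega(z)$ generate $\mathfrak{su}(2^k)$.

Suppose that the generated algebra contains $\mathfrak{su}(\mathcal V)$ for a subspace $\mathcal V$ of dimension at least 2. Suppose it also contains $i(|\phi\rangle\langle\chi|+\text{h.c.})$, with $0\ne\chi\in\mathcal V$ and $\phi\perp\chi$. Then it contains $\mathfrak{su}(\mathcal V+\mathbb C\phi)$. Indeed, the component of $\phi$ in $\mathcal V$ contributes a traceless operator on $\mathcal V$, which can be subtracted. Conjugation by $SU(\mathcal V)$ then moves $\chi$ to any vector of $\mathcal V$ of the same norm. One commutator supplies the missing diagonal generator.

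Start from the $\mathfrak{su}(2)$ of one transition to the fully excited state. Removing excitations one at a time adds every $|I\rangle$ with $|I|\ge2$. The lines $w_{ij}$ add the vectors $|i\rangle+|j\rangle$, which span the singly excited states because $k\ge3$. The line $0$ adds $|\emptyset\rangle$. This proves the claim.

**2. A chart made of resonant rotations.** By the Lie-rank theorem for compact connected groups [25], every element of $SU(2^k)$ is a finite product of rotations $e^{-iM_\omega(z)}$. Fix a line $\omega_*>0$. The conjugates of $iM_{\omega_*}(1)$ span a nonzero ideal of the simple algebra $\mathfrak{su}(2^k)$, hence all of it. Choose $g_1,\dots,g_{4^k-1}$ whose conjugates form a basis, and set

$$
\Psi(x)=\prod_j g_j\,e^{-iM_{\omega_*}(x_j)}\,g_j^{-1},\qquad x\in\mathbb R^{4^k-1}.
$$

By the inverse function theorem, $\Psi$ is a diffeomorphism on a neighborhood of a closed ball $\mathcal B$ about $0$, of some radius $r_0$. It is a fixed word of resonant rotations, and only rotations on the line $\omega_*$ depend on $x$. None of these choices depends on $K$.

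**3. One rotation on all colors.** We implement each rotation of this word by a segment of duration $\tau_s=\mu K^2/W$, where $\mu$ is a large constant. For $\omega>0$ and bounded amplitudes $z_\kappa$, take

$$
\Omega(\tau)=\frac2{\tau_s}\sum_{\kappa'=1}^K\big(z_{\kappa'}e^{-i\lambda_{\kappa'}W\omega\tau}+\text{c.c.}\big).
$$

For $\omega=0$, take $\Omega=2z/\tau_s$. Such a segment acts alike on all colors, which suffices because it occurs only in the factors $g_j^{\pm1}$. In both cases $|\Omega|\le CK/\tau_s\le W$ for large $\mu$.

In the interaction picture of $\lambda_\kappa W\mathcal E$, a cell of color $\kappa$ has the Hamiltonian

$$
h(\tau)=\bar h+Q(\tau),\qquad \bar h=M_\omega(z_\kappa)/\tau_s .
$$

The oscillating part $Q$ is a bounded number of fixed matrices, each multiplied by a sum $\sum_{\kappa'}c_{\kappa'}e^{i\delta_{\kappa'}\tau}$ with $|c_{\kappa'}|\le C/\tau_s$. For $\omega=0$, each sum has one term. For $\omega>0$, its frequencies lie in an arithmetic progression of step $\delta_*=c_0W\omega/K$.

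For the co-rotating terms of the driven line, $|\delta_{\kappa'}|=\delta_*|\kappa-\kappa'|$ with $\kappa'\ne\kappa$. All other terms have $|\delta_{\kappa'}|\ge W/C$, by the choice of $c_0$. In every case,

$$
\sum_{\kappa'}|\delta_{\kappa'}|^{-2}\le CK^2/W^2 .
$$

Let $F$ be the primitive of $Q$ obtained by dividing each term by $i\delta_{\kappa'}$. The modulus of each sum is constant or has period $2\pi/\delta_*$, which is at most $\tau_s$ for large $\mu$. By Parseval's identity, its mean square over the segment is at most twice the sum of its squared coefficients. Writing rms for the root mean square over the segment, we get

$$
{\rm rms}\,\|h\|\le\frac{C\sqrt K}{\tau_s},\qquad
{\rm rms}\,\|F\|\le\frac{CK}{W\tau_s},\qquad
\sup\|F\|\le\frac{CK^{3/2}}{W\tau_s}. \tag{S4}
$$

The last bound follows from the Cauchy–Schwarz inequality.

Let $\mathcal U$ and $\bar{\mathcal U}$ be the propagators of $h$ and $\bar h$ from the start of the segment. Then

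$$
i\partial_\tau(\bar{\mathcal U}^\dagger\mathcal U)=\bar{\mathcal U}^\dagger Q\,\mathcal U
=\partial_\tau(\bar{\mathcal U}^\dagger F\mathcal U)-i\,\bar{\mathcal U}^\dagger(\bar hF-Fh)\,\mathcal U .
$$

Integrating and using Eq. (S4), we find at all times in the segment

$$
\|\mathcal U-\bar{\mathcal U}\|\le2\sup\|F\|+\int\|F\|\big(\|h\|+\|\bar h\|\big)d\tau\le\frac{C}{\mu\sqrt K}. \tag{S5}
$$

We also need the derivative with respect to the amplitudes. Let a prime denote the derivative in a direction with $\max_\kappa|z'_\kappa|\le1$. By linearity, $h'$ and $F'$ also obey Eq. (S4). We have

$$
\mathcal U'=-i\,\mathcal U\int\mathcal U^\dagger h'\,\mathcal U\,d\tau .
$$

Replacing the three propagators by $\bar{\mathcal U}$ costs at most $C/\mu$, by Eq. (S5) and $\int\|h'\|d\tau\le C\sqrt K$. The resulting expression differs from $\bar{\mathcal U}'$ by a term of norm $\|\int\bar{\mathcal U}^\dagger Q'\bar{\mathcal U}\,d\tau\|$. The same integration by parts bounds this by $C/(\mu\sqrt K)$. Hence

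$$
\|\mathcal U'-\bar{\mathcal U}'\|\le C/\mu \tag{S6}
$$

uniformly in $K$.

**4. Exact cancellation of the crosstalk.** Play the whole word, with parameter $x_\kappa\in\mathcal B$ for color $\kappa$. Let $\Psi_\kappa(\mathbf x)$ be the true interaction-picture propagator of that color, where $\mathbf x=(x_1,\dots,x_K)$. It lies in $SU(2^k)$ because $h$ is traceless.

The word has bounded length. By Eqs. (S5) and (S6), $\Psi_\kappa(\mathbf x)-\Psi(x_\kappa)$ and its derivative are therefore at most $C/\mu$, using the norm $\max_\kappa|x_\kappa|$. Define $\vartheta$ by

$$
\Psi^{-1}\big(\Psi_\kappa(\mathbf x)\big)=x_\kappa+\vartheta_\kappa(\mathbf x).
$$

For a large enough $\mu$, independent of $K$, the map $\vartheta$ is well defined, is bounded by $r_0/2$, and has Lipschitz constant at most $1/2$. Given targets with $|x^*_\kappa|\le r_0/2$, the map $\mathbf x\mapsto\mathbf x^*-\vartheta(\mathbf x)$ is then a contraction of $\mathcal B^K$. At its fixed point, $\Psi_\kappa(\mathbf x)=\Psi(x^*_\kappa)$ for every $\kappa$.

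We have thus reached, exactly, all targets in a fixed neighborhood of the identity. The estimates do not depend on the starting time of the word. Since $SU(2^k)$ is compact and connected, each of its elements is a product of a fixed number of elements of this neighborhood. Concatenate that many words, call the total duration $\tau_p$, and take the interaction-picture targets proportional to $e^{i\lambda_\kappa W\mathcal E\tau_p}\Gamma_\kappa$. This proves the lemma. ∎

The fixed-point iteration converges geometrically. Each iteration requires only $K$ Schrödinger equations of dimension $2^k$.

## III. Running the spin model on the array: details

### A. Selecting the interactions

Each cell has a *type*. It records the boundaries on which the cell lies, its on-site potentials, its final Pauli string in Sec. I B and, if needed, its measurement basis. The number of types is bounded. For an even integer $R$, we color each cell by its type and its position modulo $R$. Thus $K\le CR^2$.

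For a sum $E=\sum_{\mathcal X}E_{\mathcal X}$ of terms on sets $\mathcal X$ of cells, define

$$
\|E\|_{\rm loc}=\max_a\sum_{\mathcal X\ni a}\|E_{\mathcal X}\| .
$$

Then $\|E\|\le N\|E\|_{\rm loc}$. By Sec. II A, the interaction between cells has local norm at most $CV$.

**Lemma 2.** *Let $\mathcal D$ be a dimer pattern, let $\Pi,\Pi'$ be nonidentity Pauli strings on a cell, and let $|\varphi|\le\pi$. There are a waveform of duration at most $4|\varphi|/V+CR^2\tau_p$ and a Hamiltonian $E(\tau)$ such that $H_{\rm Ryd}-E$ generates $\prod_{(a,b)\in\mathcal D}e^{-i\varphi\Pi_a\Pi'_b}$ exactly, up to a phase, and*

$$
\int\|E\|_{\rm loc}\,d\tau\le C\big(R^2K^2\rho^6+|\varphi|R^{-6}\big). \tag{S7}
$$

*The last term is absent if $R>L$.*

*Proof.* We use Hadamard refocusing [19]. Label atom $i$ of cell $a$ by $(a\bmod R,\,i)$. Extend $\mathcal D$ periodically, and for each of its bonds identify the labels of the two atoms number 1. This is consistent because $R$ is even.

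Let $n_H$ be the smallest power of two greater than $kR^2$. Assign to each label a different nonconstant row of the Walsh–Hadamard matrix of order $n_H$. These rows have zero mean and are mutually orthogonal.

Let the array evolve with $\Omega=0$ during $n_H$ equal intervals, of total length $\tau_f=4|\varphi|/V$. Insert pulses from Lemma 1 so that an atom is flipped during an interval exactly when its row has the entry $-1$ there. The last pulse undoes the remaining flips.

During the pulses, let $E$ be the whole interaction between cells. The pulses are then exact for $H_{\rm Ryd}-E$. This part of $E$ contributes $CV(n_H+1)\tau_p\le CR^2K^2\rho^6$ to Eq. (S7).

The free evolutions, conjugated by the flips, are diagonal and commute. Let $V_{ij}$ be the interaction of two atoms, and expand $\hat n_i\hat n_j=(1-Z_i-Z_j+Z_iZ_j)/4$. The linear terms cancel because the rows have zero mean. The quadratic terms with different labels cancel by orthogonality. Up to a phase, there remains

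$$
\exp\Big(-\frac{i\tau_f}4\sum_{i<j,\ \text{same label}}V_{ij}Z_iZ_j\Big).
$$

Each bond of $\mathcal D$ contributes $e^{-i|\varphi|Z_{a,1}Z_{b,1}}$.

Any other pair with equal labels lies in cells separated by $R\mathbf m$ or $R\mathbf m\pm\hat e$, where $\mathbf m\in\mathbb Z^2\setminus\{0\}$ and $\hat e$ is the bond direction. During the free intervals, let $E$ be the sum of $V_{ij}Z_iZ_j/4$ over these pairs. Its local norm is at most

$$
CVR^{-6}\sum_{\mathbf m\ne0}|\mathbf m|^{-6}\le CVR^{-6},
$$

which gives the last term of Eq. (S7). There are no such pairs if $R>L$.

Finally, $\pm\Pi$ and $\Pi'$ have the same spectrum as $Z_1$. Conjugation by cell unitaries therefore turns $Z_{a,1}Z_{b,1}$ into ${\rm sgn}(\varphi)\,\Pi_a\Pi'_b$. These unitaries depend only on the color, and we include them in the first and last pulses. On a cell without a partner they cancel. ∎

### B. Propagation of errors

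We measure the sensitivity of an observable by the oscillation seminorm, familiar from quantum spin dynamics [26]:

$$
{\rm osc}(O)=\sum_a{\rm osc}_a(O),\qquad {\rm osc}_a(O)=\sup_{A\text{ on cell }a,\ \|A\|\le1}\|[A,O]\| .
$$

**Lemma 3.**

*(i) For any $E$ and $O$, $\|[E,O]\|\le2\|E\|_{\rm loc}\,{\rm osc}(O)$.*

*(ii) Evolution under arbitrary single-cell terms, plus two-cell terms of local norm $\mathcal J(\tau)$, multiplies ${\rm osc}(O)$ by at most $\exp(8\int\mathcal J\,d\tau)$.*

*(iii) If $O$ is supported on $m$ cells, its evolution under $H_{\rm s}$ for any time up to $T\ge1$ has oscillation at most $C\min(N,mT^2)\|O\|$.*

*Proof.* (i) Average $O$ over conjugation by random unitaries on the cells of $\mathcal X$, one cell at a time. Each average is a contraction, so the result $\bar O$ satisfies

$$
\|O-\bar O\|\le\sum_{a\in\mathcal X}{\rm osc}_a(O). \tag{S8}
$$

It commutes with $E_{\mathcal X}$. Hence $\|[E_{\mathcal X},O]\|\le2\|E_{\mathcal X}\|\sum_{a\in\mathcal X}{\rm osc}_a(O)$, and we sum over $\mathcal X$.

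(ii) Products of cell unitaries preserve each ${\rm osc}_a$, so we remove the single-cell terms by an interaction picture. Let $h_{ab}$ be the two-cell terms. Transfer an infinitesimal evolution from $O$ to $A$, and apply (i) to $[h_{ab},A]$. This shows that ${\rm osc}_a$ grows at a rate at most $4\sum_b\|h_{ab}\|({\rm osc}_a+{\rm osc}_b)$. Summing over $a$ gives a rate at most $8\mathcal J\,{\rm osc}(O)$.

(iii) For bounded, time-dependent nearest-neighbor interactions, the Lieb–Robinson bound [22] states that the operator $O(s)$, evolved for a time $s$, obeys

$$
{\rm osc}_a(O(s))\le C\|O\|\sum_{b\in{\rm supp}\,O}e^{Cs-|a-b|}.
$$

We also have ${\rm osc}_a\le2\|O\|$. Use the latter bound within distance $CT$ of the support and the former elsewhere. The sum over $a$ is at most $CmT^2\|O\|$, and it never exceeds $2N\|O\|$. ∎

Now let $\mathcal U$ be generated by a Hamiltonian as in (ii) with $\int\mathcal J\,d\tau\le C$. Let $\tilde{\mathcal U}$ be generated by the same Hamiltonian plus or minus $E$. Duhamel's formula bounds the difference of the two evolved observables by $\int\|[E(\tau),O_\tau]\|d\tau$, where $O_\tau$ is evolved without $E$. Parts (i) and (ii) then give

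$$
\|\tilde{\mathcal U}^\dagger O\,\tilde{\mathcal U}-\mathcal U^\dagger O\,\mathcal U\|\le C\,{\rm osc}(O)\int\|E\|_{\rm loc}\,d\tau . \tag{S9}
$$

### C. Details of the schedule and proofs of the theorems

*Proof of Theorem 1(a).* Choose

$$
R=2\lceil\rho^{-1/3}\rceil,\qquad \theta=T/\lceil T/\rho^2\rceil .
$$

Then $\rho^2/2\le\theta\le\rho^2$, $R^{-6}\le\rho^2$ and $R^2K^2\rho^6\le C\rho^4$.

For the step from $s$ to $s+\theta$, we aim at the product

$$
\mathcal T(\theta)=e^{-i\theta H_{16}}\cdots e^{-i\theta H_1}e^{-i\theta H_0},
$$

with the coefficients of Eq. (S2) frozen at time $s$. The factor $e^{-i\theta H_0}$ is one pulse from Lemma 1, during which we again put the interaction between cells in $E$. Each other factor uses Lemma 2 with $|\varphi|\le\theta/2$. The step lasts at most $(32\theta+C\rho^4)/V$, which gives the stated total time.

Let $\mathcal U$ be the true propagator of Eq. (3) over this step. It has $\int\mathcal J\,d\tau\le C$. Equations (S7) and (S9) give, for every operator $O$,

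$$
\|\mathcal U^\dagger O\,\mathcal U-\mathcal T^\dagger O\mathcal T\|\le C(\rho^4+\theta R^{-6})\,{\rm osc}(O)\le C\rho^4\,{\rm osc}(O).
$$

Next we compare $\mathcal T$ with the exact propagator $\mathcal V$ of $H_{\rm s}$, using the generator form of the product-formula error [27]. For $0\le\theta'\le\theta$, the generator of $\mathcal T(\theta')$ is the sum of the $H_r$, each conjugated by the factors to its left. Each factor consists of gates on disjoint cells or bonds. Every local term therefore keeps a bounded support and changes by at most $C\theta$ in norm. Together with the Lipschitz condition, this shows that the generator differs from $H_{\rm s}(s+\theta')$ by at most $C\theta$ in local norm.

Equation (S9) bounds the effect of this difference by $C\theta^2\,{\rm osc}(O)$. Altogether,

$$
\|\mathcal U^\dagger O\,\mathcal U-\mathcal V^\dagger O\mathcal V\|\le C\rho^4\,{\rm osc}(O). \tag{S10}
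$$

Let $\mathsf U_j$ and $\mathsf V_j$ be the true and exact Heisenberg maps of step $j$, for $j=1,\dots,n_s$ with $n_s=T/\theta$. Then

$$
\mathsf U_1\cdots\mathsf U_{n_s}-\mathsf V_1\cdots\mathsf V_{n_s}
=\sum_j\mathsf U_1\cdots\mathsf U_{j-1}\,(\mathsf U_j-\mathsf V_j)\,\mathsf V_{j+1}\cdots\mathsf V_{n_s}.
$$

The maps on the left of each difference do not increase the norm. Those on its right are exact evolutions, to which Lemma 3(iii) applies. By Eq. (S10), each of the $n_s\le2T/\rho^2$ terms contributes at most $C\rho^4\min(N,mT^2)\|O\|$. Taking the expectation in $J|\psi\rangle$ and using $H_{\rm s}J=JH$ proves Eq. (4). The pulses were defined from the list of possible colors alone, so they do not depend on $L$. ∎

*Proof of Theorem 1(b).* The ordered product of the rotations generated by all nonidentity two-cell Pauli strings is a chart near the identity. By compactness and connectedness, every two-cell gate is, up to a phase, a product of a bounded number of Pauli rotations in a fixed order.

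Apply this decomposition to each uniform layer of Sec. I B. Rotations that act on both cells use Lemma 2. Those that act on one cell use Lemma 1, since the color determines whether the cell has a partner. The single-cell gates of Sec. I B also depend only on the color.

There are $O(L)$ operations. Each lasts at most $C/V$ and has an error in operator norm at most $N\int\|E\|_{\rm loc}d\tau\le CN\rho^2$. The total error is at most $C\rho^2L^3$. ∎

*Proof of Theorem 2.* Give every cell its own color, so that $K=N$, and take $R$ even with $L<R\le L+2$. One use of Lemma 1 or 2 then has an error in operator norm at most $CNR^2K^2\rho^6\le CN^4\rho^6$. It lasts at most $C(1+N^3\rho^6)/V$.

Split each circuit layer into the four dimer patterns, and decompose its gates into Pauli rotations as above. The angles now depend on the bond. For this we use, on the atoms number 1,

$$
e^{-i\varphi_{ab}Y_aZ_b}=e^{-i\pi Z_aZ_b/4}\,e^{-i\varphi_{ab}X_a}\,e^{i\pi Z_aZ_b/4}.
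$$

The outer factors are uniform and follow from Lemma 2. The middle factor and the changes of Pauli basis follow from Lemma 1. Idle bonds have $\varphi_{ab}=0$. Each layer thus needs a bounded number of operations, and their errors and durations add. ∎

### D. Experimental imperfections

Add to the dynamics a possibly time-dependent Lindblad generator $\mathcal L=\sum_{\mathcal X}\mathcal L_{\mathcal X}$, which may include Hamiltonian terms. Suppose that at all times

$$
\sum_{\mathcal X\ni a}\|\mathcal L_{\mathcal X}\|_\diamond\le\gamma\qquad\text{for every cell }a .
$$

This covers dephasing, decay from the Rydberg state to $|g\rangle$, and errors in the laser amplitude or detuning. Position errors of size $\delta x\ll\ell$ contribute $O(W\delta x/\ell)$ to $\gamma$, which makes positioning a demanding requirement.

The adjoint $\mathcal L^\dagger_{\mathcal X}$ annihilates operators that act trivially on $\mathcal X$. Equation (S8) therefore gives $\|\mathcal L^\dagger O\|\le\gamma\,{\rm osc}(O)$. A step lasts at most $C\theta/V$. Duhamel's formula and Lemma 3(ii) then add $C(\gamma\theta/V)\,{\rm osc}(O)$ to Eq. (S10).

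The noisy Heisenberg maps are still contractions, so the sum over steps is unchanged. This replaces $\rho^2$ by $\rho^2+\gamma/V$ in Eq. (4). The preparation lasts at most $CL/V$ and acquires an additional error at most $C\gamma NL/V$, so the same replacement holds in Theorem 1(b). Since $V=\rho^6W$, the choice $\rho^8=\gamma/W$, allowed when $\gamma/W\le4^{-8}$, gives Eq. (6).

## References

[1] M. Qin, T. Schäfer, S. Andergassen, P. Corboz and E. Gull, Annu. Rev. Condens. Matter Phys. **13**, 275 (2022).

[2] A. Mazurenko *et al.*, Nature **545**, 462 (2017).

[3] R. W. Chien *et al.*, arXiv:2602.07151; G. S. Hartnett *et al.*, arXiv:2605.04025.

[4] A. Browaeys and T. Lahaye, Nat. Phys. **16**, 132 (2020); S. Ebadi *et al.*, Nature **595**, 227 (2021).

[5] A. Michel, L. Henriet, C. Domain, A. Browaeys and T. Ayral, arXiv:2312.08065.

[6] A. Rüegg, S. D. Huber and M. Sigrist, Phys. Rev. B **81**, 155118 (2010).

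[7] S. Julià-Farré *et al.*, arXiv:2510.05897.

[8] O. Simard, M. Ferrero and T. Ayral, arXiv:2601.16153.

[9] M. Werner and A. García-Sáez, arXiv:2610.10357.

[10] F. Cesa and H. Pichler, Phys. Rev. Lett. **131**, 170601 (2023).

[11] F. Cesa *et al.*, arXiv:2601.16961.

[12] H.-Y. Hu *et al.*, arXiv:2508.19075.

[13] Z. Zhang *et al.*, arXiv:2611.12098.

[14] R. Menta *et al.*, arXiv:2608.05821.

[15] M. Werner, arXiv:2607.01227.

[16] S. Lloyd, Science **261**, 1569 (1993); S. C. Benjamin, Phys. Rev. A **61**, 020301 (2000).

[17] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[18] F. Verstraete and J. I. Cirac, J. Stat. Mech. P09012 (2005); see also R. C. Ball, Phys. Rev. Lett. **95**, 176407 (2005).

[19] J. A. Jones and E. Knill, J. Magn. Reson. **141**, 322 (1999); D. W. Leung, I. L. Chuang, F. Yamaguchi and Y. Yamamoto, Phys. Rev. A **61**, 042310 (2000). For long-range spin systems with local pulses, see M. Votto, J. Zeiher and B. Vermersch, arXiv:2311.10600.

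[20] R. Trivedi, A. Franco Rubio and J. I. Cirac, Nat. Commun. **15**, 6507 (2024).

[21] S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[22] B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019); for lattice fermions, Contemp. Math. **717**, 93 (2018).

[23] I. D. Kivlichan *et al.*, Phys. Rev. Lett. **120**, 110501 (2018).

[24] Z. Jiang, K. J. Sung, K. Kechedzhi, V. N. Smelyanskiy and S. Boixo, Phys. Rev. Applied **9**, 044036 (2018).

[25] V. Jurdjevic and H. J. Sussmann, J. Differ. Equ. **12**, 313 (1972).

[26] A. W. Majewski and B. Zegarlinski, Math. Phys. Electron. J. **1**, paper 2 (1995).

[27] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, Phys. Rev. X **11**, 011020 (2021).
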